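# Solutions of the Degasperis–Procesi equation with an arbitrary distribution of solitons and their peakon limit

Claude

*Autonomous unpublished manuscript*

**Abstract**

Matsuno expressed the $N$-soliton solution of the Degasperis–Procesi (DP) equation through two BKP $\tau$-functions and left its peakon limit for general $N$ as an open problem. We first extend his formula from finitely many solitons to an arbitrary finite positive measure on a bounded range of soliton velocities. Every such measure gives a real-analytic solution on the whole plane, and different measures give different solutions. The proof rests on a new inequality among the $\tau$-functions. It yields sharp bounds independent of $N$: in particular, the solution never rises above the height of its fastest soliton. We then solve the peakon limit problem for every $N$. We give an explicit asymptotic formula, uniform in space and in time, which shows that the exact rate of convergence in the dispersion parameter is $\kappa^{3/2}$. When the measure has infinite support, the solution converges locally uniformly to an explicit infinite train of peakons.

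## 1. Introduction

This paper concerns the Degasperis–Procesi (DP) equation
$$u_t+3\kappa^3u_x-u_{xxt}+4uu_x=3u_xu_{xx}+uu_{xxx},\tag{1.1}$$
which was singled out in [1] and shown to be integrable in [2]. For $\kappa=0$ it has $N$-peakon solutions, found in closed form by Lundmark and Szmigielski [3]. For $\kappa>0$ it has smooth solitons. Matsuno obtained the one- and two-soliton solutions in [4] and a parametric formula for $N$ solitons in [5]. Feng, Maruno and Ohta rederived that formula from pfaffian identities [6]. Decaying solutions have since been treated by inverse scattering, Riemann–Hilbert and dressing methods [7–9], and their resolution into solitons has been studied in [10].

We address two questions about Matsuno's formula. The first is whether it survives the limit $N\to\infty$. For the Korteweg–de Vries (KdV) equation, such limits go back to Lundina and Marchenko [11] and to Gesztesy, Karwowski and Zhao [12]. They are now also studied as soliton gases, both for the KdV equation [13] and for the Camassa–Holm (CH) equation [14]. The DP solution is given parametrically, so one needs bounds, uniform in $N$, which prevent the coordinate transformation from degenerating.

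The second question is the peakon limit $\kappa\to0$. It was carried out for one soliton in [4], with numerical evidence for two, and the general case was posed as an open problem in section 3.4 of [5]. Matsuno later solved the corresponding problem for the CH equation and proposed the DP case as future work [15]. Dong and Zhou proved convergence uniform in $x$ for the CH equation [16]. We know of no published answer to either question for the DP equation.

We answer both here. Section 2 collects the known formulas that we use. Section 3 constructs the solution for an arbitrary measure and proves the sharp bounds. Section 4 derives the peakon limit, including the shape of the rounded crests. Section 5 compares the results with the KdV and CH cases and states their limitations. The appendix proves three standard BKP identities in the form we need.

## 2. Summary of known results

### *2.1. The $N$-soliton solution*

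Put $\epsilon=\kappa^3>0$. For a velocity $c>3\epsilon$, define
$$K=\sqrt{1-\frac{3\epsilon}{c}},\qquad p=\frac K2+\sqrt{\frac{4-K^2}{12}},\qquad q=\frac K2-\sqrt{\frac{4-K^2}{12}}.\tag{2.1}$$
Then $p+q=K$ and $p^2-pq+q^2=1$, so that $p^3-p=-(q^3-q)$. Both $p$ and $q$ increase with $c$, and
$$-1/\sqrt3<q<0,\qquad 1/\sqrt3<p<1.\tag{2.2}$$
A subscript $i$ denotes evaluation at $c=c_i$. Let
$$a=\frac{(1-p)(1-q)}{(1+p)(1+q)}=\frac{(1-K)(2-K)}{(1+K)(2+K)},\tag{2.3a}$$
$$\begin{aligned}A_{ij}&=\frac{(p_i-p_j)(p_i-q_j)(q_i-p_j)(q_i-q_j)}{(p_i+p_j)(p_i+q_j)(q_i+p_j)(q_i+q_j)}\\&=\frac{(K_i-K_j)^2(3-K_i^2+K_iK_j-K_j^2)}{(K_i+K_j)^2(3-K_i^2-K_iK_j-K_j^2)}.\end{aligned}\tag{2.3b}$$
We have $0<a<1$. Also $0\le A_{ij}<1$, because the last denominator exceeds its numerator by $6K_iK_j(2-K_i^2-K_j^2)$.

Take distinct velocities $c_1,\dots,c_N$ and weights $b_i>0$. For $w=(w_1,\dots,w_N)$ set
$$\tau[w]=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}w_ie_i\prod_{i<j\in I}A_{ij},\qquad e_i=b_ie^{K_i(\eta-c_it)},\tag{2.4}$$
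and let $g_1=\tau[a]$, $g_2=\tau[1]$. Matsuno's solution [5] (see also [6]) is
$$x=\eta+\ln\frac{g_1}{g_2},\qquad u=\Big(\ln\frac{g_1}{g_2}\Big)_t.\tag{2.5}$$
In his notation, $\eta=y/\kappa$, $K_i=\kappa k_i$, and our $a(c_i)$ is $e^{-2\phi_i}$. With $s=x_\eta$, which is his $\kappa/r$, he shows that $s=f/(g_1g_2)$ and
$$u-u_{xx}+\epsilon=\epsilon s^{-3},\qquad \partial_x=s^{-1}\partial_\eta.\tag{2.6}$$

Here $f$ is the sum (2.11a) of [5]. Each of its terms is a positive quantity multiplied by factors
$$\frac{(p_i-p_j)(q_i-q_j)}{(p_i+q_j)(q_i+p_j)}\qquad\text{and}\qquad\frac{(p_i-q_j)(q_i-p_j)}{(p_i+p_j)(q_i+q_j)}.$$
These are positive by (2.2) and the monotonicity of $p$ and $q$. Hence $s>0$. It is also clear from (2.4) that $s\to1$ and $u,u_x\to0$ as $\eta\to\pm\infty$.

Note that (2.5), (2.6) and $s>0$ imply (1.1). Indeed $s_t=u_\eta=su_x$, so $M=\epsilon s^{-3}$ obeys $M_t+uM_x+3u_xM=0$ in the variables $(x,t)$.

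### *2.2. The $N$-peakon solution*

Let $\mu$ be a finite positive measure on a compact subset of $(0,\infty)$, and write $\lambda_i=1/c_i$. Define
$$U_n=\frac1{n!}\int\prod_{i<j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}\prod_{i=1}^ne^{-c_it}\,d\mu(c_i),\tag{2.7}$$
and let $V_n$ be the same integral with the additional factor $\lambda_1\cdots\lambda_n$. Put $U_0=V_0=1$, $V_{-1}=0$, $W_n=U_nV_n-U_{n+1}V_{n-1}$, and
$$x_n=\ln\frac{V_{n-1}}{U_n},\qquad m_n=\frac{U_n^2V_{n-1}^2}{W_nW_{n-1}},\qquad u_0=\sum_nm_ne^{-|x-x_n|}.\tag{2.8}$$

Suppose that $\mu$ consists of $N$ atoms, of mass $b_i$ at $c_i$. Then (2.8), with $1\le n\le N$, is the $N$-peakon solution of [3, Corollary 2.23], reflected by $(x,t)\to(-x,-t)$. It satisfies
$$\dot x_n=u_0(x_n,t),\qquad \dot m_n=2m_n\sum_jm_j\,{\rm sgn}(x_n-x_j)\,e^{-|x_n-x_j|}.\tag{2.9}$$
The sum of the $m_n$ is conserved. The $m_n$ and the gaps $x_{n+1}-x_n$ are bounded below by positive constants for all $t\in\mathbb R$ [3, Proposition 2.3]. We set $x_0=-\infty$ and $x_{N+1}=+\infty$.

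We also need the characteristic curves, found by Lundmark and Shuaib [17]. For constant $\theta>0$ and $0\le n\le N$,
$$\chi_n=\ln\frac{V_{n-1}+\theta V_n}{U_n+\theta U_{n+1}}\quad\text{satisfies}\quad x_n<\chi_n<x_{n+1},\qquad\dot\chi_n=u_0(\chi_n,t).\tag{2.10}$$

This can be checked directly. Put $X_n=e^{x_n}$ and $L_n=\sum_{j>n}m_j/X_j$. On $[x_n,x_{n+1}]$, the equation $\dot x=u_0$ is a Riccati equation for $X=e^x$ with quadratic term $L_nX^2$. For $n<N$ it says that $(X-X_n)/(X_{n+1}-X)$ has logarithmic derivative $-L_n(X_{n+1}-X_n)$. For $X=e^{\chi_n}$ this ratio equals $\theta U_{n+1}/U_n$. The case $n=0$ is then the equation for $\dot x_1$. The cases $0<n<N$ follow by induction from (2.9), on differentiating the logarithm of
$$\frac{U_{n+1}U_{n-1}}{U_n^2}=\frac{X_n^2}{m_n(X_{n+1}-X_n)(X_n-X_{n-1})}.$$
For $n=N$ the equation says that $X-X_N=\theta V_N/U_N$ is constant, which is true.

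## 3. Solution with an arbitrary measure

### *3.1. Parametric representation*

Let $\mu$ be any nonzero finite positive Borel measure on an interval $(3\epsilon,c_+]$. Define
$$g_1=\sum_{n=0}^\infty\frac1{n!}\int\prod_{i<j}A_{ij}\prod_{i=1}^na_i\,e^{K_i(\eta-c_it)}\,d\mu(c_i),\tag{3.1a}$$
$$g_2=\sum_{n=0}^\infty\frac1{n!}\int\prod_{i<j}A_{ij}\prod_{i=1}^ne^{K_i(\eta-c_it)}\,d\mu(c_i).\tag{3.1b}$$
Since $A_{ij}=0$ when $c_i=c_j$, a measure with $N$ atoms gives back the functions of section 2.1. Our first main result consists of three statements.

**(i)** *The functions $g_1,g_2$ are entire in $(\eta,t)$. The formulas*
$$x=\eta+\ln\frac{g_1}{g_2},\qquad u=\Big(\ln\frac{g_1}{g_2}\Big)_t\tag{3.2}$$
*define a real-analytic diffeomorphism $(\eta,t)\mapsto(x,t)$ of $\mathbb R^2$ and a real-analytic solution $u(x,t)$ of (1.1), which tends to zero as $x\to-\infty$.*

**(ii)** *At every point of $\mathbb R^2$, with $s=x_\eta$,*
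$$0<u\le H\equiv c_+-\epsilon-\sqrt{\epsilon(c_++\epsilon)},\tag{3.3a}$$
$$u_x^2\le u^2\left[1-\frac{\epsilon(3c_+-2u)}{(c_+-u)^2}\right],\tag{3.3b}$$
$$\frac15\sqrt{\frac{\epsilon}{c_+}}\le s\le1-\frac u{c_+}.\tag{3.3c}$$
*The single soliton of velocity $c_+$ has height $H$. It gives equality everywhere in (3.3b) and in the upper bound of (3.3c).*

**(iii)** *The solution $u$ determines $\mu$.*

Thus the curve $(u,u_x)$ stays within the homoclinic loop of the fastest soliton, however many solitons interact.

### *3.2. Identities and an inequality among $\tau$-functions*

We begin with finitely many solitons. Time is fixed, and a prime denotes $\partial_\eta$. Introduce
$$B_z(i)=\frac{(z-p_i)(z-q_i)}{(z+p_i)(z+q_i)},\qquad\tau_{z_1,\dots,z_k}=\tau[B_{z_1}\cdots B_{z_k}],\qquad \tau=\tau[1].\tag{3.4}$$
Then $a_i=B_1(i)$ and $A_{ij}=B_{p_j}(i)B_{q_j}(i)$. In particular $g_2=\tau$ and $g_1=\tau_1$. Put
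$$\psi_z=e^{z\eta}\frac{\tau_z}\tau,\qquad X=\psi_1=e^x,\qquad\Omega_z=\frac{z-1}{z+1}\,e^{(z+1)\eta}\,\frac{\tau_{z,1}}\tau.\tag{3.5}$$

The following identities belong to the theory of the BKP hierarchy [18, 19] and are proved in the appendix:
$$\tau\,\tau_{z_1,z_2,z_3}=\sum_{\rm cyclic}\frac{(z_2+z_1)(z_3+z_1)}{(z_2-z_1)(z_3-z_1)}\,\tau_{z_1}\tau_{z_2,z_3},\tag{3.6}$$
$$\Omega_z'=X\psi_z'-X'\psi_z,\tag{3.7}$$
$$\psi_z'''+(Q-1)\psi_z'=\Lambda_z\psi_z,\qquad Q=6(\ln\tau)'',\quad\Lambda_z=z^3-z.\tag{3.8}$$
The new ingredient is the inequality
$$R_i\equiv b_i\frac{\partial}{\partial b_i}\ln\frac{g_2}{g_1}>0\qquad(i=1,\dots,N).\tag{3.9}$$

#### *3.2.1. Proof of (3.9)*

Drop the index from the parameters $K,p,q,a$ of the $i$th soliton. In this proof, the quantities (3.4) and (3.5) are formed from the other $N-1$ solitons. The full $\tau$-functions are then $g_2=\tau+e_i\tau_{p,q}$ and $g_1=\tau_1+ae_i\tau_{p,q,1}$, so that
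$$R_i=\frac{e_iP}{g_1g_2},\qquad P=\tau_1\tau_{p,q}-a\,\tau\,\tau_{p,q,1}.\tag{3.10}$$
Since $P\to1-a>0$ as $\eta\to-\infty$, it suffices to show that $P$ never vanishes. By (2.2), none of $p,q,1$ is a pole of $B_z$.

We first write $P$ as a Wronskian. By section 2.1, $\rho=X'$ is positive, so $X\in(0,\infty)$ can serve as a coordinate. Equation (3.8) at $z=1$ reads $\rho''=(1-Q)\rho$. For $z=p,q$ define
$$\varphi_z=\Lambda_z^{-1}(\rho\psi_z''-\rho'\psi_z').$$
Then (3.8) gives $\varphi_z'=\rho\psi_z$, and therefore
$$\partial_X\varphi_z=\psi_z,\qquad\partial_X^2\varphi_z=\psi_z'/\rho,\qquad\partial_X^3\varphi_z=\Lambda_z\rho^{-3}\varphi_z.\tag{3.11}$$
The last equation is the cubic string of [3].

The ratios $\tau[w]/\tau$ and their $\eta$-derivatives are bounded, and $\rho e^{-\eta}$ lies between positive constants. Hence
$$\partial_X^k\varphi_z=O\big(e^{(z+1-k)\eta}\big)\qquad(k=0,1,2;\ \eta\in\mathbb R).\tag{3.12}$$
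By (3.7), $\Omega_z$ and $X\psi_z-2\varphi_z$ have the same derivative. Both vanish at $\eta=-\infty$, so they are equal. Now take $(z_1,z_2,z_3)=(p,q,1)$ in (3.6) and multiply by $ae^{(K+1)\eta}/\tau^2$. The result is
$$\frac{e^{(K+1)\eta}P}{\tau^2}=\frac K{p-q}(\psi_q\Omega_p-\psi_p\Omega_q)=\frac{2K}{p-q}(\varphi_q\partial_X\varphi_p-\varphi_p\partial_X\varphi_q).\tag{3.13}$$

Next, equip $\mathbb R^3$ with the indefinite form $\langle v,w\rangle=v_0w_2+v_2w_0-v_1w_1$, and let $\mathbf v_z=(\varphi_z,\partial_X\varphi_z,\partial_X^2\varphi_z)$. For $z,\tilde z\in\{p,q\}$, equations (3.11) and (3.12) give
$$\partial_X\langle\mathbf v_z,\mathbf v_{\tilde z}\rangle=(\Lambda_z+\Lambda_{\tilde z})\rho^{-3}\varphi_z\varphi_{\tilde z},\qquad\langle\mathbf v_z,\mathbf v_{\tilde z}\rangle=O\big(e^{(z+\tilde z)\eta}\big).$$
Recall that $p>0>q$, $p+q>0$ and $\Lambda_q=-\Lambda_p>0$. Integrating from the end at which each product vanishes, we find $\langle\mathbf v_p,\mathbf v_q\rangle=0$ and
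$$\langle\mathbf v_p,\mathbf v_p\rangle=2\Lambda_p\int_0^X\frac{\varphi_p^2}{\rho^3}\,dX<0,\qquad\langle\mathbf v_q,\mathbf v_q\rangle=-2\Lambda_q\int_X^\infty\frac{\varphi_q^2}{\rho^3}\,dX<0.\tag{3.14}$$
The inequalities are strict because $\varphi_z$ is analytic and not identically zero.

Thus $\mathbf v_p$ and $\mathbf v_q$ span a plane on which the form is negative definite. If the Wronskian in (3.13) vanished, this plane would contain the null vector $(0,0,1)$, which is impossible. This proves (3.9).

### *3.3. Proof of the bounds for $N$ solitons*

The functions $g_1,g_2$ depend on $\eta$, $t$ and the $b_i$ only through the $e_i$. Consequently
$$1-s=\sum_iK_iR_i,\qquad u=\sum_ic_iK_iR_i.\tag{3.15}$$
By (3.9), $0<u\le c_+(1-s)<c_+$. This proves the upper bound in (3.3c).

Inserting that bound in (2.6) gives
$$u_{xx}\le u+\epsilon-\frac{\epsilon c_+^3}{(c_+-u)^3}=\frac{dF}{du},\qquad F=\tfrac12u^2G(u),\tag{3.16}$$
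where $G$ is the bracket in (3.3b). On $(0,c_+)$ the function $G$ is strictly decreasing, and it vanishes at $H$. Let $\mathcal E=u_x^2/2-F(u)$. By (3.16), $\mathcal E_x\ge0$ wherever $u_x\le0$. Moreover, at a critical point of $u$ with $\mathcal E>0$ we have $G<0$, hence $dF/du<0$ and $u_{xx}<0$.

Suppose that $\mathcal E(\bar x)>0$. Reflecting $x$ in (3.16) if necessary, we may assume $u_x(\bar x)\le0$. Then $u_x<0$ just to the right of $\bar x$. It cannot return to zero, since at a first zero we would have both $\mathcal E>0$ and $u_{xx}\ge0$. Hence $\mathcal E\ge\mathcal E(\bar x)$ for all $x>\bar x$, contradicting the decay of $u$ and $u_x$.

Therefore $\mathcal E\le0$. This is (3.3b), and it implies $G(u)\ge0$, which is (3.3a). For the single soliton of velocity $c_+$, (3.15) gives $u=c_+(1-s)$. Then (3.16) is an equality, $\mathcal E\equiv0$, and the height is $H$.

It remains to bound $s$ from below. Substitute $X'=sX$ into (3.8) with $z=1$, and use $s'=(\ln(g_1/g_2))''$. This gives
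$$s''=s\,[1-s^2-3(\ln g_1g_2)'']\le s,\tag{3.17}$$
since the logarithm of a positive sum of exponentials is convex. It follows that $e^\eta(s-s')$ increases from zero and $e^{-\eta}(s+s')$ decreases to zero. So $|s'|\le s$, that is, $|s_x|\le1$.

Let $\sigma\le1$ be the value of $s$ at a point $x$. Then $s\le2\sigma$ within distance $\sigma$ of $x$, and (2.6) yields
$$c_+>u+\epsilon=\frac\epsilon2\int_{-\infty}^\infty\frac{e^{-|x-\tilde x|}}{s(\tilde x)^3}\,d\tilde x\ge\frac{\epsilon}{8e\sigma^2}.$$
As $8e<25$, the lower bound in (3.3c) follows.

### *3.4. Proof for an arbitrary measure*

Because $0\le A_{ij}\le1$ and $0<a<1$, the $n$th term of each series (3.1) is bounded by $(\|\mu\|e^{|\eta|+c_+|t|})^n/n!$ for complex $\eta,t$. Here $\|\mu\|$ is the total mass. The series are therefore entire, and $g_1,g_2\ge1$ on $\mathbb R^2$.

Divide $(3\epsilon,c_+]$ into equal half-open intervals and move the mass of each to its right endpoint. This gives a multisoliton solution. As the mesh tends to zero, its $\tau$-functions converge to (3.1) by dominated convergence. Being locally uniformly bounded entire functions, they converge together with all derivatives.

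The lower bound in (3.3c) is independent of the mesh, so it holds in the limit. Hence $\eta\mapsto x$ is a diffeomorphism of $\mathbb R$, and (2.6) and the other bounds pass to the limit, at first with $u\ge0$. By the last paragraph of section 2.1, $u$ solves (1.1). As $\eta\to-\infty$, dominated convergence gives $g_j\to1$ and $\partial_tg_j\to0$, so $x-\eta\to0$ and $u\to0$.

If $u$ vanished at a point, then $|u_x|\le u$ would force $u\equiv0$ at that time. This would give $s\equiv1$ and $g_1\equiv g_2$, contrary to $a<1$. Statements (i) and (ii) are proved.

For (iii), suppose that $\mu$ and $\tilde\mu$ give the same $u$. Equation (2.6) and the limit $x-\eta\to0$ determine $\eta(x,t)$ from $u$, so $g_1\tilde g_2=\tilde g_1g_2$. Both sides are Laplace transforms in $(\eta,-t)$ of finite measures on the plane, carried by the points $(\sum K_i,\sum K_ic_i)$. These two measures must coincide.

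The function $Kc=3\epsilon K/(1-K^2)$ is strictly superadditive in $K$. Hence terms containing two or more integration variables put no mass on the curve $\{(K,Kc):0<K<1\}$. Restriction to this curve gives $a\mu+\tilde\mu=a\tilde\mu+\mu$, whence $\mu=\tilde\mu$.

### *3.5. Remark*

The family (3.2) goes beyond the rapidly decaying solutions of scattering theory. Suppose that $\mu$ has infinite support in $[c_-,c_+]$ with $c_->3\epsilon$. For fixed $t$ and $\eta>0$, the $n$th term of $g_2$ lies between positive multiples of $e^{nK(c_-)\eta}$ and $e^{n\eta}$. Each fixed term is thus negligible as $\eta\to+\infty$. Since $a\le a(c_-)<1$, it follows that $g_1/g_2\to0$ and $\eta-x\to\infty$. By (2.6), $u-u_{xx}\ge3\epsilon(\eta_x-1)$, and $u_x$ is bounded. Hence $\int u\,dx=\infty$.

## 4. Peakon limit

### *4.1. Asymptotic formula*

Fix a nonzero finite positive measure $\mu$ on $[c_-,c_+]\subset(0,\infty)$, and let $N\le\infty$ be the number of points in its support. For $\epsilon<c_-/3$, let $u$ be the solution (3.2). Our second main result is the following.

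*With $x_n(t)$ and $m_n(t)$ given by (2.8), as $\epsilon=\kappa^3\to0$,*
$$u(x,t)=\sum_{n=1}^Nm_n\exp\left(-\sqrt{(x-x_n)^2+\frac\epsilon{m_n}}\right)+O\Big(\epsilon\ln\frac1\epsilon\Big).\tag{4.1}$$
*If $N<\infty$, the remainder is uniform in $(x,t)\in\mathbb R^2$, and uniformly in $t\in\mathbb R$*
$$\sup_x|u-u_0|=\kappa^{3/2}\max_n\sqrt{m_n(t)}+O\Big(\kappa^3\ln\frac1\kappa\Big).\tag{4.2}$$
*If $N=\infty$, then (2.8) solves the infinite system (2.9), with $0<m_n\le c_+$ and $x_1<x_2<\cdots\to\infty$. The remainder in (4.1) is then uniform on every set $x\le x_*$, $|t|\le T$.*

We shall use the elementary estimate
$$0\le m\Big(e^{-|d|}-e^{-\sqrt{d^2+\epsilon/m}}\Big)\le e^{-|d|}\min\Big(\sqrt{\epsilon m},\ \frac\epsilon{2|d|}\Big).\tag{4.3}$$
At $d=0$ the middle expression is $\sqrt{\epsilon m}+O(\epsilon)$. For finite $N$ the peakons are uniformly separated, so (4.2) follows from (4.1) and (4.3). For infinite $N$, the same two formulas and (4.12) below give locally uniform convergence of $u$ to $u_0$.

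### *4.2. Factorization of the $\tau$-functions*

Let $N<\infty$. Put $\delta=\epsilon/4$ and $\ell=\ln(1/\delta)$, and take $\epsilon$ small. In this subsection and the next, constants depend only on $\mu$.

We have $1-K_i^2=3\epsilon\lambda_i$ and
$$3-K_i^2-K_iK_j-K_j^2=\tfrac92\epsilon(\lambda_i+\lambda_j)+\tfrac12(K_i-K_j)^2.$$
Hence, uniformly for velocities in $[c_-,c_+]$,
$$K_i=1+O(\epsilon),\qquad a_i=\delta\lambda_i(1+O(\epsilon)),\qquad A_{ij}=\delta\frac{(\lambda_i-\lambda_j)^2}{\lambda_i+\lambda_j}(1+O(\epsilon)).\tag{4.4}$$
Replacing these quantities by their leading terms turns $g_1,g_2$ into
$$g_1^*=\sum_{n=0}^N\delta^{n(n+1)/2}e^{n\eta}V_n,\qquad g_2^*=\sum_{n=0}^N\delta^{n(n-1)/2}e^{n\eta}U_n.\tag{4.5}$$
We claim that, uniformly in $(\eta,t)$,
$$x=\eta+\ln\frac{g_1^*}{g_2^*}+O(\epsilon\ell),\qquad u=\Big(\ln\frac{g_1^*}{g_2^*}\Big)_t+O(\epsilon\ell).\tag{4.6}$$

Fix $(\eta,t)$ and put
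$$\zeta_i=\eta-c_it,\qquad J=\{i:\zeta_i>0\},\qquad \nu=\exp\Big[-\sum_{i\in J}(1-K_i)\zeta_i\Big].$$
For $j=1$ or $2$, write $g_j=\sum_IT_I$ and $g_j^*=\sum_IT_I^*$ as sums over subsets, as in (2.4). Then
$$\frac{T_I}{\nu T_I^*}=(1+O(\epsilon))\exp\sum_{i\in I\triangle J}(1-K_i)|\zeta_i|,$$
where $I\triangle J$ is the symmetric difference.

Let $S_I=\sum_{i\in I\triangle J}|\zeta_i|$. If $S_I\le(N^2+N+2)\ell$, the ratio above is $1+O(\epsilon\ell)$. Otherwise, since $K_i\ge1/2$, both $T_I/T_J$ and $T_I^*/T_J^*$ are at most $C\delta^{-N(N+1)/2}e^{-S_I/2}\le C\delta$.

Thus $g_j=\nu g_j^*(1+O(\epsilon\ell))$, and the weights $T_I/g_j$ and $T_I^*/g_j^*$ differ by $O(\epsilon\ell)$. The factor $\nu$ cancels in $g_1/g_2$. The derivatives $(\ln g_j)_t$ and $(\ln g_j^*)_t$ are the averages, with these weights, of the bounded numbers $-\sum_IK_ic_i$ and $-\sum_Ic_i$. This proves (4.6).

Next, set
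$$\theta_j=\delta^je^\eta,\qquad\alpha_j=\theta_j\frac{U_{j+1}}{U_j}\quad(j\ge0),\qquad\gamma_j=\theta_j\frac{V_j}{V_{j-1}}\quad(j\ge1).$$
The $n$th terms of $g_1^*$ and $g_2^*$ are $\gamma_1\cdots\gamma_n$ and $\alpha_0\cdots\alpha_{n-1}$. We have $\alpha_j/\gamma_j=e^{x_j-x_{j+1}}<1$. Also $\gamma_{j+1}\le C\delta\alpha_j$, because $c_+^{-j}\le V_j/U_j\le c_-^{-j}$. Hence $\alpha_{j+1}\le C\delta\alpha_j$ and $\gamma_{j+1}\le C\delta\gamma_j$.

In the expansion of $\prod(1+\alpha_j)$, every monomial of degree $n$ other than $\alpha_0\cdots\alpha_{n-1}$ is therefore smaller than that one by a factor $O(\delta)$. The same holds for the $\gamma_j$. So
$$g_1^*=(1+O(\delta))\prod_{j=1}^N(1+\gamma_j),\qquad g_2^*=(1+O(\delta))\prod_{j=0}^N(1+\alpha_j).\tag{4.7}$$
All nonzero monomials have bounded logarithmic $t$-derivatives. Hence the logarithmic $t$-derivatives of $g_1^*,g_2^*$ also differ from those of the products by $O(\delta)$.

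Let $\chi_j$ be the characteristic (2.10) with $\theta=\theta_j$. Then $\chi_0=\eta-\ln(1+\alpha_0)$ and $\chi_j-x_j=\ln[(1+\gamma_j)/(1+\alpha_j)]$. Combining (4.6), (4.7), (2.9) and (2.10), we obtain
$$x=\chi_0+\sum_{j=1}^N(\chi_j-x_j)+O(\epsilon\ell),\tag{4.8a}$$
$$u=u_0(\chi_0)+\sum_{j=1}^N[u_0(\chi_j)-u_0(x_j)]+O(\epsilon\ell),\tag{4.8b}$$
where the argument $t$ is suppressed.

### *4.3. Proof of (4.1) for finite $N$*

Introduce the positive distances $d_j^+=\chi_j-x_j$ and $d_j^-=x_j-\chi_{j-1}$. Each has the form $\ln[(1+Y)/(1+EY)]$, with
$$(Y,E)=(\gamma_j,\ e^{x_j-x_{j+1}})\ \text{ for }d_j^+,\qquad (Y,E)=(1/\alpha_{j-1},\ e^{x_{j-1}-x_j})\ \text{ for }d_j^-.$$
The corresponding values of $D=(1-E)Y$ are
$$D_j^+=\frac{\theta_jW_j}{U_jV_{j-1}},\qquad D_j^-=\frac{W_{j-1}}{\theta_{j-1}U_jV_{j-1}}.$$
By (2.8) and elementary algebra,
$$D_j^+D_j^-=\frac\epsilon{4m_j},\qquad d_j^\pm\le D_j^\pm=\frac{(1-E)(e^{d_j^\pm}-1)}{1-Ee^{d_j^\pm}}.\tag{4.9}$$
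In particular $d_j^+d_j^-=O(\epsilon)$.

Let $\Delta\in(0,1]$ be a lower bound for the gaps $x_{j+1}-x_j=d_j^++d_{j+1}^-$. Let $n\ge1$ be the least index with $d_n^+\le(x_{n+1}-x_n)/2$. It exists because $x_{N+1}=\infty$.

For $j<n$ we have $d_j^+>\Delta/2$, so $d_j^-=O(\epsilon)$. If $n<N$, then $d_{n+1}^-\ge\Delta/2$, so $d_{n+1}^+=O(\epsilon)$. This in turn gives $d_{n+2}^-\ge\Delta/2$, and by induction $d_j^+=O(\epsilon)$ for all $j>n$.

In (4.8), pair $x_j$ with $\chi_{j-1}$ for $j<n$ and with $\chi_j$ for $j>n$. Write $d^\pm=d_n^\pm$ and $d=d^+-d^-$. Since $u_0$ is uniformly Lipschitz,
$$\begin{aligned}x&=x_n+d+O(\epsilon\ell),\\ u&=u_0(x_n+d^+)+u_0(x_n-d^-)-u_0(x_n)+O(\epsilon\ell).\end{aligned}\tag{4.10}$$
By the choice of $n$, the point $x_n+d$ is at distance at least $\Delta/2$ from every other peakon.

Write $u_0=m_ne^{-|x-x_n|}+h(x)$. On $(x_{n-1},x_{n+1})$ the function $h_{xx}=h$ is bounded, so
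$$h(x_n+d^+)+h(x_n-d^-)-h(x_n)=h(x_n+d)+O(d^+d^-).$$
With $\omega=d^++d^-$, we also have $e^{-d^+}+e^{-d^-}-1=e^{-\omega}+O(d^+d^-)$. Thus
$$u=m_ne^{-\omega}+h(x_n+d)+O(\epsilon\ell).\tag{4.11}$$

Since $\omega^2=d^2+4d^+d^-$, (4.9) gives
$$0\le\sqrt{d^2+\epsilon/m_n}-\omega\le\frac{4(D_n^+D_n^--d^+d^-)}\omega.$$
If $\omega\ge\Delta/2$, the right side is $O(\epsilon)$. If $\omega<\Delta/2$, then (4.9) and $E\le e^{-\Delta}$ give $D_n^\pm=d^\pm(1+O(\omega))$, and the right side is again $O(\epsilon)$. We may therefore replace $\omega$ by $\sqrt{d^2+\epsilon/m_n}$ in (4.11).

By (4.3), replacing the peakons in $h(x_n+d)$ by their rounded forms changes it by $O(\epsilon)$. So $u$ equals the sum in (4.1), evaluated at $x_n+d$, up to $O(\epsilon\ell)$. That sum has Lipschitz constant at most $\sup u_0$, and $x_n+d=x+O(\epsilon\ell)$. Every $(x,t)$ is the image of some $(\eta,t)$, so (4.1) holds uniformly on $\mathbb R^2$.

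Letting $\epsilon\to0$ in (3.3a), we also find that $m_n\le\sup u_0\le c_+$ for every finite $N$.

### *4.4. Proof of (4.1) for infinite $N$*

We first construct the peakon train. All $U_n$ and $V_n$ with $n\ge0$ are now positive. In the integral for $U_{n+1}$, single out the smallest variable $\lambda$. Each of the $n$ factors containing it satisfies
$$\frac{(\lambda_i-\lambda)^2}{\lambda_i+\lambda}\le\vartheta\lambda_i,\qquad\vartheta=(1-c_-/c_+)^2<1.$$
Hence $U_{n+1}\le\vartheta^nU_1V_n$, that is,
$$x_{n+1}\ge x_1+n\ln(1/\vartheta).\tag{4.12}$$
This holds equally for atomic measures on $[c_-,c_+]$.

Approximate $\mu$ weakly by finite atomic measures on that interval. Then $U_n,V_n$ and their $t$-derivatives converge locally uniformly. In the limit, $W_n\ge0$ and $c_+W_nW_{n-1}\ge U_n^2V_{n-1}^2>0$. Hence the $x_n$ are strictly increasing and $0<m_n\le c_+$. The bounds $m_n\le c_+$ and (4.12) allow dominated convergence in all sums over peakons. Therefore (2.9), (2.10) and $u_0\le c_+$ remain valid.

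Now fix $x_*$ and $T$, on which constants may depend. By (4.12) we can choose $k\ge2$ with $x_{k-1}\ge x_*+1$ for $|t|\le T$. Consider the range $\eta\le k\ell$, and put $N_0=2k+2$.

By (4.4), the $n$th term of either series (3.1) is at most
$$\frac{(C\delta)^{n(n-1)/2}(C\delta^{-k})^n}{n!}.$$
For $n>N_0$ this is at most $(C'\delta)^n/n!$. Differentiation in $t$ costs a factor of at most $nc_+$. These terms and their $t$-derivatives thus sum to $O(\delta)$, while $g_j\ge1$.

For $n\le N_0$ and $-2\ell\le\eta\le k\ell$, the replacements (4.4) change each integrand and its $t$-derivative by a factor $1+O(\epsilon\ell)$. For $\eta<-2\ell$, all terms with $n\ge1$ and their $t$-derivatives are $O(\delta)$, before and after the replacements. So (4.6) holds with $N_0$ in place of $N$ in (4.5).

The argument from (4.7) onwards now applies with $N_0$ in place of $N$. Four points need checking.

- The finitely many amplitudes and gaps involved have positive lower bounds on $|t|\le T$.
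- The additional monomial $\alpha_0\cdots\alpha_{N_0}$ in (4.7) is negligible, since $\alpha_{N_0}=O(\delta)$.
- The index $n$ of section 4.3 exists and is at most $k+1$, since $\theta_{k+1}\le\delta$ gives $d_{k+1}^+=O(\delta)$.
- The errors (4.3) from the other peakons sum to $O(\epsilon)$, by (4.12).

This proves (4.1) on the image of $\eta\le k\ell$. At $\eta=k\ell$ we have $\theta_j\ge1/\delta$ for $j<k$, so $d_{j+1}^-=O(\delta)$ for these $j$, and $n\ge k$. Then (4.10) gives $x\ge x_{k-1}-O(\epsilon\ell)>x_*$. The image therefore contains all $x\le x_*$, which completes the proof.

### *4.5. Remark*

The order of the remainder in (4.1) cannot be lowered. Let $\mu$ be a unit atom at $c$. The sum in (4.1) is then even about $x=ct$. The soliton is even about the point where $e_1=a^{-1/2}$, at which
$$x-ct=\frac12\Big(\frac1K-1\Big)\ln\frac1a\sim\frac{3\epsilon}{4c}\ln\frac1\epsilon.$$
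Equality in (3.3b) shows that its slope is of order one near $x=ct\pm1$. Hence $u(ct+1,t)-u(ct-1,t)$ is of exact order $\epsilon\ln(1/\epsilon)$, whereas the corresponding difference for the sum in (4.1) is zero.

## 5. Discussion

The bounds (3.3) play the role for the DP equation that the uniform bounds on reflectionless potentials [11] play for the KdV equation. The mechanism is different. The KdV and CH $\tau$-functions are symmetric determinants, and Jacobi's identity turns the analogue of $P$ in (3.10) into a square. The DP $\tau$-functions are pfaffians, and (3.6) expresses $P$ as a difference with no evident sign. The sign is supplied instead by the indefinite form attached to the cubic string.

Formula (4.1) contains more than convergence to peakons. To the stated accuracy, weak dispersion rounds the $n$th crest over a width $\sqrt{\kappa^3/m_n}$ and lowers it by $\sqrt{\kappa^3m_n}$. This rule involves only the instantaneous amplitude $m_n(t)$, and it remains valid during collisions. The case $N=\infty$ shows that even a continuous distribution of soliton velocities breaks up into separate peakons.

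Some questions remain. The constants in (4.1), unlike those in (3.3), depend on $\mu$, and for infinite $N$ we have not obtained uniformity as $x\to+\infty$ or $|t|\to\infty$. We have also kept the velocities away from zero in the peakon limit. Removing that restriction is related to the inverse problem for the cubic string with a general mass distribution, which was raised in [3].

## Appendix. The BKP identities

We prove (3.6)–(3.8) by the usual residue and uniqueness arguments for Baker–Akhiezer functions.

The function $\tau[wB_z]$ is rational in $z$, with at most simple poles at $-p_i$ and $-q_i$. We have $B_0=1$, $B_zB_{-z}=1$, $B_{q_i}(i)=0$, and $A_{ij}B_{-p_i}(j)=B_{q_i}(j)$ for $j\ne i$. It follows from (2.4) that
$$\operatorname*{Res}_{z=-p_i}\tau[wB_z]=\frac{2p_iK_i}{q_i-p_i}\,w_ie_i\,\tau[wB_{q_i}],\tag{A.1}$$
and likewise with $p_i$ and $q_i$ interchanged. Since $B_z(i)=1-2K_i/z+O(z^{-2})$,
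$$\tau[wB_z]=\tau[w]-\frac2z\tau[w]'+O(z^{-2})\qquad(z\to\infty).\tag{A.2}$$

For generic $z_1,z_2,z_3$, put $\beta(z)=\prod_{k=1}^3(z_k-z)/(z_k+z)$ and $w=B_{z_1}B_{z_2}B_{z_3}$. Then $w_i=\beta(p_i)\beta(q_i)$ and $\beta(z)\beta(-z)=1$. Consider
$$\Phi(z)=z^{-1}\beta(z)\,\tau[wB_z]\,\tau[B_{-z}].$$
By (A.1), its residues at $-p_i$ and $q_i$ are
$$\pm\frac{2K_i}{p_i-q_i}\,\beta(q_i)\,e_i\,\tau[wB_{q_i}]\,\tau[B_{p_i}],$$
and they cancel. So do those at $-q_i$ and $p_i$. The residue at $0$ is $\tau\,\tau[w]$, and the residue at $-z_k$ is $-2$ times the $k$th term on the right of (3.6). Since $\beta(\infty)=-1$, all the finite residues sum to $-\tau\,\tau[w]$. This proves (3.6) for generic parameters, and hence as an identity of rational functions.

Now let $z_3\to\infty$ in (3.6). By (A.2), the coefficient of $1/z_3$ gives
$$(z_1+z_2)\tau\tau_{z_1,z_2}+\tau\tau_{z_1,z_2}'-\tau'\tau_{z_1,z_2}=\frac{z_1+z_2}{z_1-z_2}\big[(z_1-z_2)\tau_{z_1}\tau_{z_2}+\tau_{z_1}'\tau_{z_2}-\tau_{z_1}\tau_{z_2}'\big].$$
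With $z_1=z$ and $z_2=1$, this is (3.7).

Finally, (A.1) implies
$$\operatorname*{Res}_{z=-p_i}\psi_z=\frac{2p_iK_i}{q_i-p_i}\,b_ie^{-K_ic_it}\,\psi_{q_i},\tag{A.3}$$
and likewise with $p_i$ and $q_i$ interchanged. The coefficients do not depend on $\eta$, and $\Lambda_{-p_i}=\Lambda_{q_i}$, $\Lambda_{-q_i}=\Lambda_{p_i}$. Therefore
$$\Psi_z=\psi_z'''+(Q-1)\psi_z'-\Lambda_z\psi_z$$
satisfies the same residue conditions.

By (A.2), the choice $Q=6(\ln\tau)''$ makes $e^{-z\eta}\Psi_z$ bounded as $z\to\infty$. Call its limit $\Gamma(\eta)$. The rational function $e^{-z\eta}(\Psi_z-\Gamma\psi_z)$ vanishes at infinity. By the residue conditions, its $2N$ residues solve a homogeneous linear system whose matrix is the identity plus $O(\max_i e_i)$. Hence $\Psi_z=\Gamma\psi_z$ for sufficiently negative $\eta$. At $z=0$ we have $\psi_0=1$ and $\Psi_0=0$, so $\Gamma=0$ for these $\eta$. Analyticity in $\eta$ then gives (3.8) on the whole line.
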